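# Interpolation of Bergman spaces on two convex domains of $\mathbb C^n$ and the exact order of their Kolmogorov widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complex interpolation spaces between weighted Bergman spaces on two different strongly convex domains of $\mathbb C^n$. They are the Bergman spaces of a third strongly convex domain, which for nested domains is a sublevel set of the relative extremal function. As a consequence, the $m$-th Kolmogorov width of the restriction $A^2(\Omega_1)\to A^2(\Omega_0)$ is comparable to $\exp(-\sigma m^{1/n})$, where $\sigma$ is the Kolmogorov–Zakharyuta constant.

## 1. Introduction

Let $dV$ be the Lebesgue measure on $\mathbb C^n$ and let $H(E)$ be the space of functions holomorphic on a set $E$. We write $z\cdot w=\sum z_iw_i$ and $\partial r=(\partial r/\partial z_1,\dots,\partial r/\partial z_n)$.

A bounded convex domain $\Omega$ is called *strongly convex* if there are a differentiable function $r>0$ on $\Omega$, tending to $0$ at $\partial\Omega$, and constants $a,A>0$ such that
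$$a|z-\zeta|^2\le r(\zeta)+2\operatorname{Re}\partial r(\zeta)\cdot(z-\zeta)-r(z)\le A|z-\zeta|^2\qquad(z,\zeta\in\Omega).\tag{1.1}$$
This holds if $\partial\Omega$ is $C^2$ with positive principal curvatures: let $1-r$ be the square of a Minkowski functional of $\Omega$.

Put $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. For $1\le p\le\infty$ and $\beta>-1/p$, the Bergman space $A^p_\beta(\Omega)$ consists of the $f\in H(\Omega)$ with
$$\|f\|_{A^p_\beta(\Omega)}:=\|f\delta^\beta\|_{L^p(\Omega,dV)}<\infty .$$
If two strongly convex domains $\Omega_0,\Omega_1$ intersect, their Bergman spaces embed in $H(\Omega_0\cap\Omega_1)$ and so form a compatible couple. The problem is to identify the complex interpolation spaces of this couple. For $\Omega_0=\Omega_1$ the answer follows from the existence of a bounded projection (see [24] for the ball).

Different domains have been studied mainly when $\overline\Omega_0\subset\Omega_1$, in connection with Kolmogorov's problem on widths. In that case let $U$ be the largest plurisubharmonic function on $\Omega_1$ with $U\le1$ and $U|_{\Omega_0}\le0$. With $dd^c=2i\partial\bar\partial$, put
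$$\operatorname{Cap}(\overline\Omega_0,\Omega_1)=\int_{\Omega_1}(dd^cU)^n,\qquad \sigma=2\pi\Big(\frac{n!}{\operatorname{Cap}(\overline\Omega_0,\Omega_1)}\Big)^{1/n}.$$
The following facts are known, for much more general pairs of domains.

(i) Zakharyuta's theorem on Hilbert scales [22, 23] states that
$$H(\{U\le\theta\})\subset[A^2_0(\Omega_0),A^2_0(\Omega_1)]_\theta\subset H(\{U<\theta\}).$$

(ii) Let $d_m(\overline\Omega_0,\Omega_1)$ be the $m$-th Kolmogorov width of the unit ball of $H^\infty(\Omega_1)$ in $C(\overline\Omega_0)$. Then
$$\log d_m(\overline\Omega_0,\Omega_1)=-\sigma m^{1/n}+o(m^{1/n}).\tag{1.2}$$
This is due to Zakharyuta and Nivoche [16, 23], and it holds for Bergman norms too. Bandtlow and Nivoche [2, Theorem 1.1] prove it for every non-pluripolar compact subset of a strictly hyperconvex domain. See also the recent work of Finski [10] on the corresponding entropy problem.

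Assertion (i) gives the domain of the functions in the interpolation space, but not their boundary behaviour. Assertion (ii) gives the widths only up to a factor $\exp(o(m^{1/n}))$. For $n=1$, precise asymptotics of the Hilbert space widths were found by Parfenov [17]. For $n\ge2$, the exact results known to us require special structure, as for concentric balls [9] or Grauert tubes [7].

Let $\Sigma=\{0<\operatorname{Re}t<1\}$. For $0<\theta<1$, define $\Omega_\theta$ to be the set of points $\gamma(\theta)$, where $\gamma:\Sigma\to\mathbb C^n$ is bounded and holomorphic and its boundary values on $\operatorname{Re}t=j$ lie a.e. in a compact subset of $\Omega_j$, $j=0,1$. Our main result is the following.

**Theorem 1.1.** *Let $\Omega_0,\Omega_1\subset\mathbb C^n$ be strongly convex domains with $\Omega_0\cap\Omega_1\neq\emptyset$. Let $1\le p_0,p_1\le\infty$, not both infinite, let $\beta_j>-1/p_j$ and let $0<\theta<1$. Then $\Omega_\theta$ is strongly convex and, with equivalent norms,*
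$$[A^{p_0}_{\beta_0}(\Omega_0),A^{p_1}_{\beta_1}(\Omega_1)]_\theta=A^p_\beta(\Omega_\theta),\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\quad\beta=(1-\theta)\beta_0+\theta\beta_1 .$$

For nested domains this gives the exact form of (i).

**Corollary 1.2.** *If moreover $\overline\Omega_0\subset\Omega_1$, the above interpolation space is $A^p_\beta(\{U<\theta\})$.*

Our second result gives the exact order of the widths in the Bergman setting.

**Theorem 1.3.** *Let $n\ge2$ and $\beta>-1/2$, and let $\Omega_0,\Omega_1$ be strongly convex with $\overline\Omega_0\subset\Omega_1$. Let $s_m$ be the $m$-th singular value, that is, the $m$-th Kolmogorov width, of the restriction $A^2_\beta(\Omega_1)\to A^2_\beta(\Omega_0)$. Then there is $C>0$ such that*
$$C^{-1}e^{-\sigma m^{1/n}}\le s_m\le Ce^{-\sigma m^{1/n}}\qquad(m\ge1).$$

In general $s_me^{\sigma m^{1/n}}$ has no limit: for concentric balls, $s_m$ is constant on long blocks and drops by a fixed factor between them. We make no claim about the exact order of the sup-norm widths in (1.2).

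The proof of Theorem 1.1 represents $A^p_\beta(\Omega_\theta)$ as the range of an explicit reproducing operator and moves the kernel of that operator along extremal analytic discs. In Fock spaces, dilations of the kernel are used to pass between weights [14], [8, Section 4]; here the discs replace the dilations. They come from the interpolation of convex functions of Berndtsson, Cordero-Erausquin, Klartag and Rubinstein [6], which extends [1, 21]. We also need the invariance of the Monge–Ampère measure along the discs. In the smooth case this is a known property of Monge–Ampère foliations (see [20], and [4] for related applications to $L^2$ norms). Our foliation need not be smooth, so we prove what we use. Theorem 1.3 follows by computing the trace of the moved operator.

Section 2 treats the reproducing kernel and Section 3 the extremal discs. Theorems 1.1 and 1.3 are proved in Sections 4 and 5.

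**Notations.** We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the variables involved, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The spaces $H^p$ are the Hardy spaces of the disc, scalar or $\mathbb C^n$-valued, transplanted conformally to $\Sigma$. The harmonic measure of $\Sigma$ at $\tau$ is $\omega_\tau$, and $\omega=\omega_\theta$. A complex subscript on $\Omega,r,\varphi,\mu,p,s$, or on an object built from them, stands for its real part. For instance, $\Omega_t=\Omega_j$ if $\operatorname{Re}t=j$.

## 2. A reproducing kernel on strongly convex domains

### 2.1. The kernel

Let $\Omega\ni0$ and $r$ satisfy (1.1). Then $r$ is concave with Lipschitz gradient, $r\simeq\delta$, and $|\partial r|\simeq1$ near $\partial\Omega$. Put
$$\varphi=-\log r,\qquad\xi=2\partial\varphi,\qquad\mu=\frac{(dd^c\varphi)^n}{(2\pi)^nn!}.$$
We have $dd^c\varphi=r^{-2}dr\wedge d^cr-r^{-1}dd^cr$ and $-dd^cr\simeq dd^c|z|^2$ a.e. Hence $d\mu\simeq r^{-n-1}dV$, and
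$$\|f\|_{A^p_\beta(\Omega)}\simeq\|fr^s\|_{L^p(\mu)},\qquad s:=\beta+\frac{n+1}p>\frac np .$$
Define
$$\Phi(z,\zeta)=r(\zeta)+\partial r(\zeta)\cdot(z-\zeta)=r(\zeta)\big(1+\tfrac12\xi(\zeta)\cdot(\zeta-z)\big).$$
By (1.1) and the Lipschitz continuity of $\partial r$,
$$\operatorname{Re}\Phi(z,\zeta)\simeq r(z)+r(\zeta)+|z-\zeta|^2,\qquad|\Phi(z,\zeta)|\simeq|\Phi(\zeta,z)|,\tag{2.1}$$
$$\operatorname{Re}\xi(\zeta)\cdot(\zeta-z)\ge r(z)/r(\zeta)-1.\tag{2.2}$$

Fix an integer $N>s+n+1$. Let $G(w)=c_N(1+w/2)^{-N}$, normalized by $\int_0^\infty G(x)x^{n-1}dx=(n-1)!$. Set
$$K(z,\zeta)=G\big(\xi(\zeta)\cdot(\zeta-z)\big)=c_N\frac{r(\zeta)^N}{\Phi(z,\zeta)^N},\qquad\kappa(z,\zeta)=|K(z,\zeta)|\frac{r(z)^s}{r(\zeta)^s}.$$
The kernel $K$ is of Berndtsson–Andersson type [5].

### 2.2. Estimates and reproducing formula

The next two results are standard for smooth domains. We check that (1.1) is enough.

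**Lemma 2.1.** *If $b>-1$ and $N>b+n+1$, then*
$$\int_\Omega r(z)^b|\Phi(z,\zeta)|^{-N}dV(z)\lesssim r(\zeta)^{b+n+1-N}.$$

*Proof.* Since $|\Phi|\gtrsim r(\zeta)$, by dyadic summation it suffices to show that $\int_{|\Phi|<h}r^b\,dV\lesssim h^{b+n+1}$. We may assume that $h$ is small and the set is non-empty, so that $|\partial r(\zeta)|\simeq1$.

Choose unitary coordinates centered at $\zeta$ with $\operatorname{Re}z_1$ along the gradient of $r$. On the set $|\Phi|<h$ we have $|z|\lesssim h^{1/2}$, $|\operatorname{Im}z_1|\lesssim h$ and $r\lesssim h$. For $|z|\lesssim h^{1/2}$, the derivative of $r$ in the direction $\operatorname{Re}z_1$ is $\simeq1$. Integrating in this direction first gives the bound $h^{b+1}\cdot h\cdot h^{n-1}$. ∎

**Proposition 2.2.**

1. *$|f|r^s\lesssim\|f\|_{A^p_\beta}$ for $f\in A^p_\beta(\Omega)$.*
2. *The integral operator with kernel $\kappa$ is bounded on $L^p(\mu)$.*
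3. *$f(z)=\int_\Omega f(\zeta)K(z,\zeta)\,d\mu(\zeta)$ for $f\in A^p_\beta(\Omega)$.*
4. *The dilations $f\mapsto f(q\,\cdot)$, $1/2\le q<1$, are uniformly bounded on $A^p_\beta(\Omega)$.*

*Proof.* (1) By (1.1), each $z$ is the center of a polydisc of volume $\simeq r(z)^{n+1}$ on which $r\simeq r(z)$. Apply the sub-mean value inequality there.

(2) Lemma 2.1 and (2.1) give
$$\int\kappa(z,\zeta)r(\zeta)^{n/p}d\mu(\zeta)\lesssim r(z)^{n/p},\qquad\int\kappa(z,\zeta)r(z)^{n/p'}d\mu(z)\lesssim r(\zeta)^{n/p'},$$
where $p'$ is the conjugate exponent. So Schur's test applies.

(3) Fix $z$. Let $w=\xi(\zeta)\cdot(\zeta-z)$ and $D=\{r>\varepsilon\}$, with $\varepsilon$ small. Suppose first that $r$ is smooth, and put
$$\alpha=\xi\cdot d\zeta,\qquad\Theta=(2\pi i)^{-n}\alpha\wedge(d\alpha)^{n-1}.$$
Then $d\Theta=n!\,d\mu$, and $\Theta$ restricts to a positive measure of mass $n!\,\mu(D)$ on $\partial D$. The Cauchy–Leray formula reads $f(z)=\int_{\partial D}fw^{-n}\Theta$.

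Contracting the identity $\alpha\wedge(d\alpha)^n=0$ with $(\zeta-z)\cdot\partial/\partial\zeta$ gives $n\,\bar\partial w\wedge\Theta=w\,d\Theta$. Hence
$$d\big(fw^{-n}P(w)\Theta\big)=fG(w)\,d\mu,\qquad P(w):=\frac1{(n-1)!}\int_0^wx^{n-1}G(x)\,dx .$$
Since $P(w)=1+O(|w|^{n-N})$ for $\operatorname{Re}w>0$, Stokes' theorem yields
$$\Big|f(z)-\int_DfG(w)\,d\mu\Big|\lesssim\mu(D)\sup_{\partial D}|f||w|^{-N}.$$
By mollifying $r$, this inequality extends to the general case. By (1) and (2.2), its right-hand side is $O(\varepsilon^{N-s-n})$. Let $\varepsilon\to0$.

(4) We have $\Phi(qz,\zeta)=q\Phi(z,\zeta)+(1-q)\Phi(0,\zeta)$ and $\operatorname{Re}\Phi(0,\zeta)\simeq|\Phi(0,\zeta)|\simeq1$. Thus $|K(qz,\zeta)|\lesssim|K(z,\zeta)|$, and (2) and (3) apply. ∎

## 3. The extremal discs

From now on we assume that $0\in\Omega_0\cap\Omega_1$ and that $r_j\le1$ satisfies (1.1) on $\Omega_j$. We extend $\varphi_j=-\log r_j$ by $+\infty$ outside $\Omega_j$. This function is non-negative, lower semicontinuous and uniformly convex.

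A disc $\gamma\in H^\infty$ is *admissible* if $\varphi_t(\gamma(t))$ is $\omega$-integrable on $\partial\Sigma$. Following [6], we define
$$\varphi_\tau(\zeta)=\inf\Big\{\int\varphi_t(\gamma(t))\,d\omega_\tau(t):\ \gamma\text{ admissible},\ \gamma(\tau)=\zeta\Big\},\qquad r_\tau=e^{-\varphi_\tau}.\tag{3.1}$$
The function $\varphi_\tau$ is convex and depends only on $\operatorname{Re}\tau$.

Let $\gamma$ be admissible and let $O$ be outer with $|O|=r_t(\gamma)$ on $\partial\Sigma$. Then $\gamma+Ov$ is admissible for $|v|\le c$, where $c>0$ is fixed. Therefore
$$B(\zeta,c\,r_\theta(\zeta))\subset\{\varphi_\theta<\infty\}\quad\text{whenever }\varphi_\theta(\zeta)<\infty.\tag{3.2}$$
In particular $\{\varphi_\theta<\infty\}$ is open. For $0<q<1$ the disc $q\gamma$ has boundary values in the compact sets $q\overline\Omega_j$. It follows that $\{\varphi_\theta<\infty\}=\Omega_\theta$. This is a bounded convex domain containing $\Omega_0\cap\Omega_1$.

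### 3.1. Extremal discs and their duals

For finite convex functions of power growth, the analogue of the next lemma is proved in [6].

**Lemma 3.1.** *For $\tau=\theta$ and $\zeta\in\Omega_\theta$, the infimum (3.1) is attained at a unique disc $\gamma_\zeta$. On $\partial\Sigma$ put*
$$R_\zeta=r_t(\gamma_\zeta),\qquad\eta_\zeta=2\partial\varphi_t(\gamma_\zeta),\qquad u_\zeta=1+\tfrac12\eta_\zeta\cdot\gamma_\zeta .$$

1. *$\eta_\zeta\in H^1$, the function $\varphi_\theta$ is differentiable, and $2\partial\varphi_\theta(\zeta)=\eta_\zeta(\theta)$.*
2. *$|u_\zeta|\simeq\operatorname{Re}u_\zeta\gtrsim1$ in $\Sigma$, $|u_\zeta|\simeq1/R_\zeta$ on $\partial\Sigma$, and $|u_\zeta(\theta)|\simeq1/r_\theta(\zeta)$.*
3. *$\int R_\zeta\,d\omega\lesssim r_\theta(\zeta)$ and $\int(R_\zeta^{-1}+|\eta_\zeta|)\,d\omega\lesssim1/r_\theta(\zeta)$.*

*Proof.* Existence follows from weak compactness in $H^2$ and lower semicontinuity, and uniqueness from strict convexity. We drop the subscript $\zeta$. Since $u=\Phi_t(0,\gamma)/R$, on $\partial\Sigma$ we have
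$$|\eta|\lesssim1/R\simeq|u|\simeq\operatorname{Re}u.\tag{3.3}$$

Let $\eta^*$ be a subgradient of $\varphi_\theta$ at $\zeta$, and let $\tilde\gamma$ be admissible. Use $\gamma+\varepsilon(\tilde\gamma-\gamma)$ in (3.1) and let $\varepsilon\downarrow0$. Monotone convergence of the difference quotients gives
$$\operatorname{Re}\eta^*\cdot(\tilde\gamma(\theta)-\zeta)\le\int\operatorname{Re}\eta\cdot(\tilde\gamma-\gamma)\,d\omega.\tag{3.4}$$
Taking $\tilde\gamma=0$ and using (3.3), we get $\eta\in L^1(\omega)$.

Now let $O$ be outer with $|O|=R$. The variations $\gamma+\varepsilon OV$, with $\varepsilon\in\mathbb C$, $V\in H^\infty$ and $V(\theta)=0$, show that $\int O\eta\cdot V\,d\omega=0$. Hence $O\eta\in H^\infty$, and $\eta\in H^1$ by Smirnov's theorem. The right-hand side of (3.4) is then $\operatorname{Re}\eta(\theta)\cdot(\tilde\gamma(\theta)-\zeta)$. As $\Omega_\theta$ is open, $\eta^*=\eta(\theta)$. This proves (1).

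By (3.3) and Poisson's formula, $|u|\simeq\operatorname{Re}u\gtrsim1$ in $\Sigma$. So $u$ is outer, and $|u(\theta)|\simeq\exp\int\log(1/R)\,d\omega=1/r_\theta(\zeta)$. This proves (2). Finally, (3) follows from (3.3) and the mean value property of $\operatorname{Re}u$ and $\operatorname{Re}(1/u)$. ∎

Since $|\log x|\le x+1/x$, part (3) implies
$$\int\big|\log(R_\zeta/r_\theta(\zeta))\big|\,d\omega\lesssim1.\tag{3.5}$$

### 3.2. The domain $\Omega_\theta$

For nested domains, convexity of the sublevel sets of $U$ is proved in [15]. Strong $\mathbb C$-convexity of the level sets in smooth strongly $\mathbb C$-convex rings is proved in [13]. We need the following.

**Proposition 3.2.** *The domain $\Omega_\theta$ is strongly convex, with $r=r_\theta$ in (1.1). Moreover,*
$$\int|\gamma_z-\gamma_\zeta|\,d\omega\lesssim|z-\zeta|\qquad(z,\zeta\in\Omega_\theta).\tag{3.6}$$

*Proof.* By (3.2), $r_\theta$ tends to $0$ at $\partial\Omega_\theta$. Fix $\zeta$, write $\rho=r_\theta(\zeta)$ and drop the subscript $\zeta$.

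Let $V=\gamma_z-\gamma$. By (1.1), $r_t(\gamma_z)+a|V|^2\le R(1-\operatorname{Re}\eta\cdot V)$. Divide by $R$, integrate, and apply Jensen's inequality to the first term. This gives
$$a\rho\int\frac{|V|^2}R\,d\omega\le r_\theta(\zeta)+2\operatorname{Re}\partial r_\theta(\zeta)\cdot(z-\zeta)-r_\theta(z).$$
By the Cauchy–Schwarz inequality and Lemma 3.1(3),
$$|z-\zeta|^2\le\Big(\int|V|\,d\omega\Big)^2\lesssim\rho\int\frac{|V|^2}R\,d\omega .$$
This proves the lower bound in (1.1). It also shows that (3.6) will follow from the upper bound.

For the upper bound, let $O$ be outer with $|O|^2=R/\rho$ and $O(\theta)=1$. Given $v\in\mathbb C^n$, we now put
$$\ell=\eta(\theta)\cdot v,\qquad B=\frac{\ell-O\,\eta\cdot v}u,\qquad V=Ov+\tfrac12B\gamma .$$
Then $B(\theta)=0$, $V(\theta)=v$ and $\eta\cdot V=\ell-B$. By Lemma 3.1,
$$|B|+|V|\lesssim|v|\big(R/\rho+(R/\rho)^{1/2}\big)\quad\text{on }\partial\Sigma .$$
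Hence $B,V\in H^\infty$ and
$$\int\frac{|B|^2+|V|^2}R\,d\omega\lesssim\frac{|v|^2}\rho.\tag{3.7}$$

Let $|v|$ be small, depending on $\zeta$. Since $|V|/R\lesssim |v|(\rho^{-1}+(\rho R)^{-1/2})$, the quantities $\ell$, $B$ and $|V|^2/R$ are then uniformly small. Applying (1.1) along the segment from $\gamma$ to $\gamma+V$, we see that this segment stays in $\Omega_t$ and that
$$r_t(\gamma+V)/R\ge1-\operatorname{Re}\ell+Y,\qquad Y:=\operatorname{Re}B-A|V|^2/R .$$
Also
$$\log(1-\operatorname{Re}\ell+Y)\ge\log(1-\operatorname{Re}\ell)+\frac Y{1-\operatorname{Re}\ell}-CY^2,\qquad Y^2\lesssim\frac{|B|^2+|V|^2}R .$$
Integrate, and use $B(\theta)=0$ and (3.7). We obtain
$$r_\theta(\zeta+v)\ge\rho(1-\operatorname{Re}\ell)e^{-C|v|^2/\rho}\ge r_\theta(\zeta)+2\operatorname{Re}\partial r_\theta(\zeta)\cdot v-C'|v|^2,$$
with $C'$ independent of $\zeta$. Thus $r_\theta+C'|z|^2$ has a local supporting affine function at every point, so it is convex. This is the upper bound in (1.1). ∎

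Consequently Section 2 applies to each $(\Omega_\theta,r_\theta)$. We write $\mu_\theta,K_\theta,\kappa_\theta$ for the corresponding objects.

### 3.3. Transport of the Monge–Ampère measure

**Proposition 3.3.** *For almost every $t\in\partial\Sigma$, the image of $\mu_\theta$ under $\zeta\mapsto\gamma_\zeta(t)$ is at most $\mu_t$.*

*Proof.* *Step 1: regularized weights.* The functions
$$\varphi_j^k(z)=\min_w\big(\varphi_j(w)+k|z-w|^2\big)$$
are uniformly convex on $\mathbb C^n$, have Lipschitz gradient, and increase to $\varphi_j$. Define $\varphi^k_\tau$ by (3.1) with these weights and with $\gamma\in H^2$. Let $\mu^k_\tau$ be its normalized Monge–Ampère measure.

Fix $k$, and let $\gamma^k_\zeta$ be the minimizer for $\tau=\theta$. The Euler–Lagrange equation says that $\eta^k_\zeta:=2\partial\varphi^k_t(\gamma^k_\zeta)$ belongs to $H^2$. Therefore, for all $V\in H^2$ and $\tau\in\Sigma$,
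$$\int\big(\varphi^k_t(\gamma^k_\zeta+V)-\varphi^k_t(\gamma^k_\zeta)\big)d\omega_\tau-\operatorname{Re}\eta^k_\zeta(\tau)\cdot V(\tau)\simeq\int|V|^2d\omega_\tau,$$
with constants depending on $k$. So the same discs are extremal for every base point $\tau$. Exchanging $\theta$ and $\tau$ shows that $T^k_\tau:\zeta\mapsto\gamma^k_\zeta(\tau)$ is a bijection of $\mathbb C^n$. Comparison with constant $V$ then shows that:

- $\varphi^k_\tau$ is uniformly convex and $C^{1,1}$, with $2\partial\varphi^k_\tau\circ T^k_\tau(\zeta)=\eta^k_\zeta(\tau)$;
- $\zeta\mapsto(\gamma^k_\zeta,\eta^k_\zeta)\in H^2\times H^2$ is Lipschitz, and $T^k_\tau$ is bi-Lipschitz.

By Rademacher's theorem, for almost every $\zeta$ and all $\tau$ in a given countable dense set containing $\theta$,
$$\sum_ld\eta^k_{\zeta,l}(\tau)\wedge d\gamma^k_{\zeta,l}(\tau)=i\,(T^k_\tau)^*dd^c\varphi^k_\tau,$$
where $d$ acts on $\zeta$. The left-hand side is holomorphic in $\tau$ and the right-hand side is purely imaginary. Hence both are independent of $\tau$. Taking $n$-th powers and changing variables gives $(T^k_\tau)_*\mu^k_\theta=\mu^k_\tau$. This holds for every $\tau\in\Sigma$, since the dense set was arbitrary.

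*Step 2: the limit $k\to\infty$.* Let $\zeta_k\to\zeta\in\Omega_\theta$. Since $\varphi^k_\theta\le\varphi_\theta$ and $\varphi^1_j\ge c|z|^2-C$, the discs $\gamma^k_{\zeta_k}$ are bounded in $H^2$. Along any weakly convergent subsequence, the limit $\gamma$ satisfies $\gamma(\theta)=\zeta$ and
$$\int\varphi^m_t(\gamma)\,d\omega\le\liminf_k\varphi^k_\theta(\zeta_k)\le\varphi_\theta(\zeta)\qquad\text{for every }m.$$
Thus $\gamma=\gamma_\zeta$. It follows that $\varphi^k_\theta\to\varphi_\theta$ and $T^k_\tau(\zeta)\to\gamma_\zeta(\tau)$ locally uniformly on $\Omega_\theta$. Likewise $\varphi^k_\tau\to\varphi_\tau$ locally uniformly on $\Omega_\tau$. The Monge–Ampère operator is weakly continuous under such convergence, so
$$\int\chi(\gamma_\zeta(\tau))\,d\mu_\theta(\zeta)\le\int\chi\,d\mu_\tau\qquad(0\le\chi\in C_c(\Omega_\tau)).\tag{3.8}$$

*Step 3: the boundary.* We claim that $\varphi_x(\zeta)\to\varphi_0(\zeta)$ as $x\downarrow0$, for every $\zeta\in\Omega_0$.

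The Legendre transforms $\varphi_j^*$ are finite, and for every $v$,
$$\varphi_x(\zeta)\ge\operatorname{Re}v\cdot\zeta-(1-x)\varphi_0^*(v)-x\varphi_1^*(v).$$
This gives $\liminf\varphi_x(\zeta)\ge\varphi_0(\zeta)$. Next, let $g$ map $\Sigma$ conformally onto a thin lens around $[0,1]$, sending the boundary point $0$ to $1$ and the line $\operatorname{Re}t=1$ to a short arc around $0$. For small $x$ the disc $(g+1-g(x))\zeta$ is admissible, and it gives $\limsup\varphi_x(\zeta)\le\varphi_0(\zeta)$.

By convexity the convergence is locally uniform, so $\mu_x\to\mu_0$ weakly on $\Omega_0$. By Fubini's theorem, for almost every $y$ we have $\gamma_\zeta(x+iy)\to\gamma_\zeta(iy)\in\Omega_0$ for $\mu_\theta$-almost every $\zeta$. Fatou's lemma in (3.8) now proves the assertion on $\operatorname{Re}t=0$. The other side is symmetric. ∎

### 3.4. Nested domains

**Lemma 3.4.** *Assume that $\overline\Omega_0\subset\Omega_1$, and let $0<\theta<1$.*

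1. *$\overline\Omega_\theta\subset\Omega_1$, and there is $c>0$ such that $\Omega_x+B(0,c(\theta-x))\subset\Omega_\theta$ for $0\le x<\theta$.*
2. *$\Omega_\theta=\{U<\theta\}$.*

*Proof.* (1) Let $d=\operatorname{dist}(\Omega_0,\partial\Omega_1)$. By Poisson's formula, $\Omega_y\subset(1-y)\overline\Omega_0+y\overline\Omega_1$. Hence $\operatorname{dist}(\Omega_y,\partial\Omega_1)\ge(1-y)d$.

Let $\zeta=\gamma(x)$, with $\gamma$ as in the definition of $\Omega_x$, or $\gamma$ constant if $x=0$. Take $c_0$ with $B(0,2c_0)\subset\Omega_0$, and $M$ with $c_0e^{M\theta}\ge1+\operatorname{diam}\Omega_1$. Consider the discs
$$(1-\varepsilon)\gamma(xt/\theta)+\varepsilon e^{Mt}v,\qquad|v|\le c_0 .$$
On $\operatorname{Re}t=0$ their values lie in a compact subset of $\Omega_0$. On $\operatorname{Re}t=1$ they lie in a compact subset of $\Omega_1$, provided $\varepsilon=c(\theta-x)$ with $c$ small. Their values at $\theta$ cover $B(\zeta,\varepsilon)$.

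(2) If $\gamma$ is as in the definition of $\Omega_\theta$, then $\gamma(\Sigma)$ lies in a compact set $L\subset\Omega_1$. By subharmonicity, $U(\gamma(\theta))\le\theta\max_LU<\theta$.

Conversely, let $U(\zeta)<\theta$. By Poletsky's theorem [18], $U(\zeta)$ is the infimum of the normalized length of $\{h\notin\Omega_0\}\cap\mathbb T$ over closed analytic discs $h:\overline{\mathbb D}\to\Omega_1$ with $h(0)=\zeta$. So there are such an $h$ and an open set $J\subset\mathbb T$ of measure $\theta$ with $h(\mathbb T\setminus J)\subset\Omega_0$.

Let $\psi:\mathbb D\to\Sigma$ be holomorphic, with $\psi(0)=\theta$ and $\operatorname{Re}\psi=1_J$ a.e. on $\mathbb T$. It carries normalized arc length to $\omega$. Define $\gamma$ on $\partial\Sigma$ so that $\gamma\circ\psi$ is the conditional expectation of $h$ given $\psi$. For scalar $g\in H^\infty$,
$$\int\gamma g\,d\omega=\int_{\mathbb T}h\,(g\circ\psi)=\zeta\,g(\theta).$$
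Thus $\gamma\in H^\infty$ and $\gamma(\theta)=\zeta$. On the two sides of $\Sigma$, its values lie in the convex hulls of $h(\mathbb T\setminus J)$ and $h(\mathbb T)$ respectively. Hence $\zeta\in\Omega_\theta$. ∎

By part (2), Corollary 1.2 follows from Theorem 1.1.

## 4. Proof of Theorem 1.1

Write $X_j=A^{p_j}_{\beta_j}(\Omega_j)$ and $X_\theta=A^p_\beta(\Omega_\theta)$. In this section $s_j=\beta_j+(n+1)/p_j$, so that $s=(1-\theta)s_0+\theta s_1$. We use one integer $N>\max(s_0,s_1)+n+1$ for all three domains.

Let $\mathcal F=\mathcal F(X_0,X_1)$ be Calderón's space of analytic families. We use two standard facts [3, Lemmas 4.2.3 and 4.3.2]. First, the finite sums $\sum g_i(t)f_i$, with scalar $g_i\in\mathcal F(\mathbb C,\mathbb C)$ and $f_i\in X_0\cap X_1$, are dense in $\mathcal F$. Second,
$$\|F(\theta)\|_{[X_0,X_1]_\theta}\lesssim\Big(\int_{\operatorname{Re}t=0}\|F\|_{X_0}d\omega\Big)^{1-\theta}\Big(\int_{\operatorname{Re}t=1}\|F\|_{X_1}d\omega\Big)^\theta.\tag{4.1}$$

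### 4.1. The embedding $[X_0,X_1]_\theta\hookrightarrow X_\theta$

Let $F=\sum g_if_i$ be a finite sum as above, with $\|F\|_{\mathcal F}\le1$. It is enough to prove that $F(\theta)$ extends to $\Omega_\theta$ and that $\|F(\theta)\|_{X_\theta}\lesssim1$.

Assume first that the $f_i$ are polynomials. Then $t\mapsto F(t)(\gamma_\zeta(t))$ belongs to $H^\infty$. On $\partial\Sigma$ put
$$Y(\zeta,t)=|F(t)(\gamma_\zeta(t))|\,R_\zeta(t)^{s_t}.$$
By Proposition 2.2(1), $Y\lesssim1$. Subharmonicity, (3.5) and Jensen's inequality for the probability measure $(p/p_t)\,d\omega$ give
$$\big(|F(\theta)(\zeta)|\,r_\theta(\zeta)^s\big)^p\lesssim\exp\Big(p\int\log Y\,d\omega\Big)\lesssim\int_{\{p_t<\infty\}}Y^{p_t}\,d\omega .$$
Integrating against $\mu_\theta$ and using Proposition 3.3, we get
$$\|F(\theta)\|^p_{X_\theta}\lesssim\int_{\{p_t<\infty\}}\|F(t)\|^{p_t}_{X_t}\,d\omega\lesssim1 .$$

In general, each $f_i$ is holomorphic on the starlike domain $\Omega_0\cup\Omega_1$. It is a locally uniform limit of polynomials there, by Mittag-Leffler summation of its Taylor series on complex lines through $0$ (see [11, Chapter VIII]). So, for $q<1$, the function $f_i(q\,\cdot)$ is a uniform limit of polynomials on $\overline\Omega_0\cup\overline\Omega_1$. By the polynomial case and Proposition 2.2(4), the functions $F(\theta)(q\,\cdot)$ extend to a bounded family in $X_\theta$. Let $q\to1$ and apply Montel's theorem and Fatou's lemma.

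### 4.2. The embedding $X_\theta\hookrightarrow[X_0,X_1]_\theta$

Let $f\in X_\theta$, let $Q\Subset\Omega_\theta$ be a Borel set, and put
$$h=|f|r_\theta^s,\qquad\|f\|_Q=\|h1_Q\|_{L^p(\mu_\theta)}.$$
Let $1/p(t)=(1-t)/p_0+t/p_1$ and $s(t)=(1-t)s_0+ts_1$. Define
$$F(t)(z)=e^{(t-\theta)^2}\int_Qf(\zeta)\,h(\zeta)^{\frac p{p(t)}-1}\,\frac{u_\zeta(t)^{s(t)}}{u_\zeta(\theta)^s}\,G\big(\eta_\zeta(t)\cdot(\gamma_\zeta(t)-z)\big)\,d\mu_\theta(\zeta),\tag{4.2}$$
where the integrand is $0$ at the zeros of $f$. By Lemma 3.1(1),
$$F(\theta)=f_Q:=\int_Qf(\zeta)K_\theta(\cdot,\zeta)\,d\mu_\theta(\zeta).$$

Fix $z\in\Omega_0\cap\Omega_1$. By (2.1), the real part of $1+\frac12\eta_\zeta\cdot(\gamma_\zeta-z)$ is at least $c(z)\operatorname{Re}u_\zeta$ on $\partial\Sigma$, and hence in $\Sigma$. Since $N>s_j$, the integrand of (4.2) is bounded on $Q\times\Sigma$. So $t\mapsto F(t)(z)$ is in $H^\infty$, and its boundary values are given by (4.2).

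For $t=j+iy$, formula (4.2) makes sense for all $z\in\Omega_j$. By Lemma 3.1(2),
$$|F(t)(z)|\,r_j(z)^{s_j}\lesssim e^{-y^2/2}\int_Qh(\zeta)^{p/p_j}\,\kappa_j(z,\gamma_\zeta(t))\,d\mu_\theta(\zeta).$$
By Proposition 3.3 and Hölder's inequality, for almost every $y$ the image of $h^{p/p_j}1_Q\,\mu_\theta$ under $\zeta\mapsto\gamma_\zeta(t)$ has the form $\tilde h\,\mu_j$, with $\|\tilde h\|_{L^{p_j}(\mu_j)}\le\|f\|_Q^{p/p_j}$. Proposition 2.2(2) then yields
$$\|F(j+iy)\|_{X_j}\lesssim e^{-y^2/2}\,\|f\|_Q^{p/p_j}\qquad\text{for a.e. }y.\tag{4.3}$$

Let $F_\varepsilon$ be the convolution of $F$ in $\operatorname{Im}t$ with a smooth compactly supported approximate identity. By (4.3), its boundary functions are Lipschitz with values in $X_j$ and tend to $0$ at infinity. Since $F_\varepsilon$ is their Poisson integral, $F_\varepsilon\in\mathcal F$.

On a side with $p_j<\infty$ we have $F_\varepsilon\to F$ in $L^1(\omega;X_j)$, and on the other side $F_\varepsilon$ stays bounded. By (4.1), $F_\varepsilon(\theta)$ converges in $[X_0,X_1]_\theta$. Its pointwise limit is $f_Q$. Hence (4.1) and (4.3) give
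$$\|f_Q\|_{[X_0,X_1]_\theta}\lesssim\|f\|_Q .$$

Finally, let $Q$ run through an exhaustion of $\Omega_\theta$. The last estimate, applied to the differences of these sets, shows that $f_Q$ converges in $[X_0,X_1]_\theta$. By Proposition 2.2(3) the limit is $f$. Thus $\|f\|_{[X_0,X_1]_\theta}\lesssim\|f\|_{X_\theta}$. ∎

## 5. Proof of Theorem 1.3

Now let $X_x=A^2_\beta(\Omega_x)$ for $0\le x\le1$, and $s=\beta+(n+1)/2$. The restriction $X_1\to X_0$ is compact and injective. Its range is dense, by Proposition 2.2(4) and polynomial approximation. So $X_0$ has an orthonormal basis $(e_k)$ which is orthogonal and complete in $X_1$, and $\|e_k\|_{X_1}=e^{\lambda_k}$, where $e^{-\lambda_k}$ is the $k$-th singular value. After multiplying a norm by a constant, we may assume that $\lambda_k\ge0$. By Theorem 1.1, for each $x$,
$$\|f\|^2_{X_x}\simeq\sum_k|\langle f,e_k\rangle|^2e^{2x\lambda_k},\tag{5.1}$$
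where $\langle\cdot,\cdot\rangle$ is the inner product of $X_0$.

For $x>0$ we have $\overline\Omega_0\subset\Omega_x$, so the restriction $X_x\to X_0$ is Hilbert–Schmidt. Hence $\sum e^{-x\lambda_k}<\infty$ for every $x>0$.

The theorem will follow from the next two results.

**Proposition 5.1.** *There are a constant $c_*$ and uniformly bounded holomorphic functions $c_k$ on $|\operatorname{Re}\tau|<1/2$, with $c_k(0)=1$, such that*
$$Z(\tau):=\sum_kc_k(\tau)e^{-\tau\lambda_k}=c_*\,n!\,\tau^{-n}+O(|\tau|^{1-n})\qquad(\tau\to0,\ \operatorname{Re}\tau>0).$$

**Lemma 5.2.** *The conclusion of Proposition 5.1 implies that $\#\{k:\lambda_k\le\lambda\}=c_*\lambda^n+O(\lambda^{n-1})$ as $\lambda\to\infty$.*

*Proof of Theorem 1.3.* We only have to identify $c_*$. Let $0<x<1$. By Lemma 3.4(1) there are bounded restriction maps
$$H^\infty(\Omega_1)\to X_1\to X_x\to C(\overline\Omega_0),\qquad X_1\to H^\infty(\Omega_x)\to C(\overline\Omega_0)\to L^2(\Omega_0,\delta^{2\beta}dV).$$
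Together with (5.1), they give
$$d_m(\overline\Omega_0,\Omega_1)\lesssim e^{-(1-x)\lambda_m},\qquad e^{-\lambda_m}\lesssim d_m(\overline\Omega_0,\Omega_x).$$
Since $\Omega_x=\{U<x\}$, the extremal function of the pair $(\overline\Omega_0,\Omega_x)$ is $U/x$. So the constant in (1.2) for that pair is $x\sigma$.

Apply (1.2), then let $x\to0$ in the first inequality and $x\to1$ in the second. We get $\lambda_m/m^{1/n}\to\sigma$, and so $c_*=\sigma^{-n}$. Lemma 5.2 now gives $m=(\lambda_m/\sigma)^n+O(\lambda_m^{n-1})$, that is, $\lambda_m=\sigma m^{1/n}+O(1)$. ∎

It remains to prove Proposition 5.1 and Lemma 5.2. We fix $\theta=1/2$ and write $r=r_\theta$, $\mu=\mu_\theta$ and $t=\theta+\tau$.

### 5.1. The speed of the extremal discs

**Lemma 5.3.** *There are a function $E\simeq1/r$ on $\Omega_\theta$ and a constant $c_*$ such that*
$$\eta_\zeta(\theta)\cdot\gamma_\zeta'(\theta)=E(\zeta)+O(1),\qquad\mu(\{E\le\Lambda\})=c_*\Lambda^n+O(\Lambda^{n-1})\quad(\Lambda>0).$$

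*Proof.* By (3.1), (3.5) and Harnack's inequality, for small real $y$,
$$\varphi_\theta(\gamma_\zeta(\theta+iy))-\varphi_\theta(\zeta)\le\int\log\frac{r(\zeta)}{R_\zeta}\,(d\omega_{\theta+iy}-d\omega_\theta)\lesssim|y| .$$
Differentiating at $y=0$ gives $\operatorname{Im}\eta_\zeta(\theta)\cdot\gamma'_\zeta(\theta)=O(1)$.

The real part equals $b(\zeta)/r(\zeta)$, where
$$b(\zeta)=-2\operatorname{Re}\partial r(\zeta)\cdot\gamma'_\zeta(\theta).$$
By Proposition 3.2, $b$ is Lipschitz on $\Omega_\theta$. Since $\gamma_\zeta(\theta-x)\in\Omega_{\theta-x}$, Lemma 3.4(1) and the concavity of $r$ give
$$cx\le r(\gamma_\zeta(\theta-x))\le r(\zeta)+xb(\zeta)+Cx^2\qquad(0<x<1/4).$$
Fixing a small $x$, we see that $b\ge c/2$ near $\partial\Omega_\theta$. So $E=\max(b,c/2)/r$ satisfies the first assertion.

Let $\alpha=2\partial\varphi_\theta\cdot d\zeta$. The form $\vartheta=\alpha/E$ is Lipschitz on $\Omega_\theta$, and
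$$(2\pi i)^nn!\,d\mu=(d\alpha)^n=nE^{n-1}\,dE\wedge\vartheta\wedge(d\vartheta)^{n-1}+E^n(d\vartheta)^n.\tag{5.2}$$
Let $m_1$ and $m_2$ be the images under the proper map $E$ of the measures $dE\wedge\vartheta\wedge(d\vartheta)^{n-1}$ and $(d\vartheta)^n$. Since $d\vartheta$ is bounded, $m_2$ is finite and $|m_2|((\Lambda,\infty))\lesssim1/\Lambda$.

For $\chi\in C_c^\infty(\mathbb R)$, mollification and Stokes' theorem give $\int d(\chi(E)\vartheta)\wedge(d\vartheta)^{n-1}=0$. This means that $m_1'=m_2$ in the sense of distributions. Hence $m_1$ has a density of the form $\text{const}+O(1/\Lambda)$. Integrating (5.2) over $\{E\le\Lambda\}$ and using $n\ge2$, we obtain the second assertion. ∎

### 5.2. Proof of Proposition 5.1

We compare the family (4.2) with the exact family $e^{-\tau\lambda_k}e_k$, which has the same value at $\tau=0$. Comparing two such families is the device behind the commutator theorem of Rochberg and Weiss [19].

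In the present case (4.2) is linear in $f$. Namely, $F(t)=\int_Qf(\zeta)g_{\zeta,\tau}\,d\mu(\zeta)$, where
$$g_{\zeta,\tau}(z)=e^{\tau^2}\Big(\frac{u_\zeta(t)}{u_\zeta(\theta)}\Big)^sG\big(\eta_\zeta(t)\cdot(\gamma_\zeta(t)-z)\big).$$
Let $F_k^Q$ be this family for $f=e_k$. By (4.3) and its Poisson representation, it is a bounded holomorphic $X_0$-valued function. Put
$$c_k^Q(\tau)=e^{\tau\lambda_k}\langle F_k^Q(\theta+\tau),e_k\rangle .$$
For $g\in X_j$ we have $|\langle g,e_k\rangle|\le e^{-j\lambda_k}\|g\|_{X_j}$. So (4.3), (5.1) and the maximum principle give
$$|c_k^Q|\lesssim e^{-\theta\lambda_k}\|e_k\|_Q\lesssim1 .$$
Since $c_k^Q$ is additive in $Q$, it converges uniformly to a function $c_k$ as $Q$ exhausts $\Omega_\theta$. The $c_k$ are uniformly bounded, and $c_k(0)=1$ by the reproducing formula.

Let $0<\operatorname{Re}\tau<1/2$. Each $z\in\Omega_\theta\subset\Omega_t$ equals $\tilde\gamma(t)$ for some admissible $\tilde\gamma$. By (2.2), $\operatorname{Re}\eta_\zeta\cdot(\gamma_\zeta-\tilde\gamma)\ge-1$ on $\partial\Sigma$, and hence at $t$. Therefore $g_{\zeta,\tau}$ is bounded on $\Omega_\theta$, uniformly for $\zeta\in Q$. By (5.1),
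$$g_{\zeta,\tau}(\zeta)=\sum_k\langle g_{\zeta,\tau},e_k\rangle\,e_k(\zeta),$$
and by the Cauchy–Schwarz inequality the sum of the absolute values is bounded on $Q$. Integration over $Q$ yields the trace formula
$$\sum_kc_k^Q(\tau)e^{-\tau\lambda_k}=\int_Qg_{\zeta,\tau}(\zeta)\,d\mu(\zeta).\tag{5.3}$$

Next we estimate the integrand for small $\tau$ with $\operatorname{Re}\tau>0$. By Lemma 3.1, the holomorphic functions $u_\zeta(\theta+\tau)$ and
$$w(\tau)=\eta_\zeta(\theta+\tau)\cdot(\gamma_\zeta(\theta+\tau)-\zeta)$$
are $O(1/r(\zeta))$ for $|\tau|\le1/4$. Cauchy's estimates and Lemma 5.3 give
$$\frac{u_\zeta(t)}{u_\zeta(\theta)}=1+O(|\tau|),\qquad w(\tau)=\tau E+O\big(|\tau|(1+|\tau|E)\big).$$
Since $|2+\tau E|\simeq1+|\tau|E$, it follows that
$$g_{\zeta,\tau}(\zeta)=G(\tau E(\zeta))\,(1+O(|\tau|)),$$
uniformly in $\zeta$.

By Lemma 5.3, $\int|G(\tau E)|\,d\mu\lesssim|\tau|^{-n}$ and
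$$\int G(\tau E)\,d\mu=-\int_0^\infty\tau G'(\tau\Lambda)\,\mu(\{E\le\Lambda\})\,d\Lambda=c_*\,n!\,\tau^{-n}+O(|\tau|^{1-n}).$$
Here we used the normalization of $G$ and a rotation of the contour. The proposition follows by letting $Q$ exhaust $\Omega_\theta$ in (5.3), with dominated convergence on both sides. ∎

### 5.3. Proof of Lemma 5.2

We adapt the Fourier Tauberian method (see [12]) to the presence of the factors $c_k$. Let $\lambda$ be large and $x=1/\lambda$.

The function $\chi(y)=(1-|y|)_+(1+\cos\pi y)$ has Fourier transform
$$\hat\chi(v)=S(v)+\tfrac12S(v-\pi)+\tfrac12S(v+\pi)\simeq\frac1{1+v^2},\qquad S(v):=\frac{2(1-\cos v)}{v^2}.$$
Let $\varepsilon$ be small and $x\le\varepsilon$. The function $c_k(x+i\varepsilon y)-1$ and its first two $y$-derivatives are $O(\varepsilon)$ on $[-1,1]$. Since $\chi''$ is a finite measure,
$$\int\chi(y)\,c_k(x+i\varepsilon y)\,e^{ivy}dy=\hat\chi(v)(1+O(\varepsilon)),$$
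uniformly in $k$ and $v$.

Fix $\varepsilon$ small enough. Take $v=\varepsilon(\lambda-\lambda_k)$, multiply by $e^{-x\lambda_k}$, and add the real parts. We obtain
$$\sum_k\frac{e^{-x\lambda_k}}{1+(\lambda-\lambda_k)^2}\lesssim\int_{-1}^1|Z(x+i\varepsilon y)|\,dy\lesssim\lambda^{n-1}.\tag{5.4}$$

Now let $\psi\in C_c^\infty(-\varepsilon,\varepsilon)$ equal $1$ near $0$. With $\tau=x+iy$, put
$$I=\frac1{2\pi}\int\psi(y)\,Z(\tau)\,e^{\tau\lambda}\,\frac{dy}\tau .$$
We evaluate $I$ in two ways.

First, $\frac{n!}{2\pi}\int_{\mathbb R}\tau^{-n-1}e^{\tau\lambda}dy=\lambda^n$ and $\int_{\mathbb R}|\tau|^{-n}dy\lesssim\lambda^{n-1}$. So the expansion of $Z$ gives
$$I=c_*\lambda^n+O(\lambda^{n-1}).$$

Second, for $v\ne0$ the improper integral $\frac1{2\pi}\int_{\mathbb R}e^{\tau v}\,dy/\tau$ equals $1_{\{v>0\}}$. Consider the function
$$\frac{\psi(y)c_k(\tau)-1}\tau=\psi(y)\,\frac{c_k(\tau)-1}\tau-\frac{1-\psi(y)}\tau .$$
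Uniformly in $k$ and $x$, its second derivative is bounded in $L^1$, and so is its difference from $-1_{\{|y|>1\}}/(iy)$. Its Fourier transform is therefore $O((1+v^2)^{-1})$. Hence the $k$-th term of $Z$ contributes to $I$ the amount
$$1_{\{\lambda_k\le\lambda\}}+O\Big(\frac{e^{-x\lambda_k}}{1+(\lambda-\lambda_k)^2}\Big).$$
By (5.4), $I=\#\{k:\lambda_k\le\lambda\}+O(\lambda^{n-1})$. Comparing the two evaluations proves the lemma. ∎
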